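\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Zariski-dense surface subgroups from one polygon]{Zariski-dense surface subgroups of hyperbolic lattices from a polygon with angles $\pi/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douba proved that, for each $n\ge3$, some nonuniform arithmetic lattice in $\SO(n,1)$ contains Zariski-dense surface subgroups. We give a one-page proof: the Tits representation of the reflection group of a hyperbolic $(n+1)$-gon with all angles $\pi/3$ is already integral, Lorentzian and Zariski dense. Changing one constant makes the subgroups convex cocompact.
\end{abstract}

\maketitle

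\section{Introduction}

A \emph{surface group} is the fundamental group of a closed hyperbolic surface. We give a new proof of the following theorem.

\begin{theorem}[Douba \cite{D}]\label{main}
For each $n\ge3$, there is a nonuniform arithmetic lattice in $\SO(n,1)$ containing Zariski-dense surface subgroups.
\end{theorem}

\subsection*{Previous results}
The case $n=3$ is due to Cooper, Long and Reid \cite{CLR}. Two proofs in higher dimensions are known to me.

Douba starts from a virtually free reflection group in an integral orthogonal group. It is Zariski dense by a theorem of Benoist and de la Harpe \cite{BH}. He uses the Margulis lemma to find a suitable translation in a cusp of the lattice, and doubles the reflection group by a high power of that translation. He then identifies the result as a right-angled $2n$-gon group from the configuration of its mirrors. He also notes that for even $n$ the Tits representation of the right-angled $(n+1)$-gon group can be used directly, but that its form is degenerate for every odd $n$ \cite[Remark~7]{D}.

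Edelman-Mu\~noz and Zshornack \cite{EZ} prove the stronger result that \emph{every} nonuniform arithmetic lattice in $\SO(n,1)$, $n\ge4$, has such subgroups. They use virtual fibering of $3$-manifolds, a combination argument along cusps, and induction on $n$. We do not reprove their result. For surface subgroups of uniform lattices, see \cite{KM,Ha,KR}.

\subsection*{What is new}
The new observation is that the degeneracy in Douba's remark disappears, and integrality survives, when the right angles are replaced by angles $\pi/3$. One explicit formula then covers all $n\ge3$. There is no doubling, cusp geometry, Margulis lemma or choice of a high power. No density theorem is quoted, since density comes down to two identities in $\bigwedge^2\R^{n+1}$.

Two further ideas are borrowed. Finding the signature by restricting to $\sum x_i=0$ is Benoist's argument in \cite{D}. Proving density by producing each $e_i\wedge e_j$ in the Lie algebra is the strategy of \cite{BH}.

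Section~\ref{proof} is the whole proof of Theorem~\ref{main}. Section~\ref{var} is a supplement. The two constructions above double along cusps and so give groups with parabolic elements, and we show there that ours can be made convex cocompact.

\subsection*{Standard facts}
Besides the basics of algebraic groups, we use three textbook facts. Douba's proof relies on them as well.

\begin{itemize}
\item[(A)] \emph{Borel--Harish-Chandra} (\cite{BHC}; \cite[\S\S5.1, 5.3]{M}). Let $V=\R^{n+1}$, $n\ge 2$, carry an integral symmetric bilinear form of signature $(n,1)$. The integer matrices in $\SO(V)\cong\SO(n,1)$ form an arithmetic lattice. It is nonuniform if some nonzero integer vector is isotropic.

\item[(P)] \emph{Poincar\'e} \cite[Theorem~6.4.3]{Da}. The reflections $s_i$ in the cyclically ordered sides of a compact polygon in $\Hyp^2$ with all angles $\pi/m$ generate a discrete group with presentation $\langle s_i\mid s_i^2,\ (s_is_{i+1})^m\rangle$. The polygon is a fundamental domain, and the stabilizer of each of its points is generated by the $s_i$ fixing that point.

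\item[(T)] \emph{Tits} \cite[\S\S5.3--5.4]{Hu}. A Coxeter group $\langle s_i\mid (s_is_j)^{m_{ij}}\rangle$ acts faithfully on the real vector space with basis $(e_i)$ by $s_ix=x-\ip{x}{e_i}e_i$, preserving the form $\ip{e_i}{e_j}=-2\cos(\pi/m_{ij})$. This value is read as $-2$ when $m_{ij}=\infty$.
\end{itemize}
The short classical proof of (T) for our groups is recalled in the appendix.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $n\ge3$ and take indices modulo $n+1$. Call distinct indices $i,j$ \emph{adjacent} if $j=i\pm1$, and \emph{distant} otherwise. Since $n+1\ge4$, the indices $i$ and $i+2$ are distant. On $V=\R^{n+1}$, with standard basis $e_0,\dots,e_n$, put
\begin{equation}\label{gram}
\ip{e_i}{e_j}=
\begin{cases}
\phantom{-}2 & \text{if } i=j,\\
-1 & \text{if $i,j$ are adjacent},\\
-2 & \text{if $i,j$ are distant},
\end{cases}
\qquad\quad r_i(x)=x-\ip{x}{e_i}e_i .
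\end{equation}
The reflections $r_i$ generate a group $\Gamma<\mathrm O(V)$ of integer matrices.

\subsection*{Step 1: the lattice}
Comparing coefficients gives
\begin{equation}\label{squares}
\ip xx=2\sum_i x_i^2+\sum_i(x_i+x_{i+1})^2-2\Bigl(\sum_i x_i\Bigr)^2 .
\end{equation}
So the form is positive definite on the hyperplane $\sum x_i=0$. It takes the value $-2$ at $e_0+e_1+e_2$, so its signature is $(n,1)$. It vanishes at $e_0+e_2$. By (A), the integer matrices in $\SO(V)$ form a nonuniform arithmetic lattice $\Lambda$.

\subsection*{Step 2: the surface group}
Since $(n+1)\pi/3<(n-1)\pi$, there is a regular hyperbolic $(n+1)$-gon with angles $\pi/3$. By (P) and (T), the map $s_i\mapsto r_i$ identifies its reflection group with $\Gamma$.

Label the sides by transpositions in $S_3$ so that adjacent sides have different labels. This defines a homomorphism $\Gamma\to S_3$ that is injective on the stabilizer of every point of $\Hyp^2$. Its kernel $\Sigma$ therefore acts freely and cocompactly on $\Hyp^2$, so it is a surface group. Elements of $\Sigma$ are products of an even number of reflections, so $\Sigma<\Lambda$.

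\subsection*{Step 3: Zariski density}
Identify $\mathfrak{so}(V)$ with $\bigwedge^2V$ in the usual way, by $(u\wedge v)(x)=\ip xv u-\ip xu v$. Conjugation by $g\in\mathrm O(V)$ becomes $g\cdot(u\wedge v)=gu\wedge gv$. The Lie algebra $\mathfrak h$ of the Zariski closure of $\Gamma$ is a $\Gamma$-invariant subspace of $\bigwedge^2V$. We show that it contains every $e_i\wedge e_j$.

Let $i,j$ be distant. Then $r_ir_j$ has infinite order, because it fixes $e_i+e_j$ and sends $e_i$ to $e_i+2(e_i+e_j)$. It also fixes $F=\{e_i,e_j\}^\perp$ pointwise. The Zariski closure of the group it generates thus has positive dimension and fixes $F$ pointwise, so some nonzero $X\in\mathfrak h$ vanishes on $F$. The elements of $\mathfrak{so}(V)$ vanishing on $F$ correspond to alternating forms on the plane $V/F$, so they are the multiples of $e_i\wedge e_j$. Hence $e_i\wedge e_j\in\mathfrak h$.

For adjacent indices, write $a,b,c$ for $e_i,e_{i+1},e_{i+2}$. We have just shown that $a\wedge c\in\mathfrak h$. By invariance, $\mathfrak h$ also contains
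\begin{align*}
Y:=r_{i+1}\cdot(a\wedge c)-a\wedge c&=(a+b)\wedge(c+b)-a\wedge c=(a-c)\wedge b,\\
Y-r_i\cdot Y&=(a-c)\wedge b+(3a+c)\wedge(a+b)=4\,a\wedge b-a\wedge c .
\end{align*}
Hence $e_i\wedge e_{i+1}=a\wedge b\in\mathfrak h$, and so $\mathfrak h=\mathfrak{so}(V)$.

Passing to a subgroup of finite index does not change $\mathfrak h$, and $\SO(V)$ is Zariski connected. Therefore $\Sigma$ and all its subgroups of finite index are Zariski-dense surface subgroups of $\Lambda$. \qed

\section{Supplement: convex cocompact examples}\label{var}

A discrete group of isometries of $\Hyp^n$ is \emph{convex cocompact} if it acts cocompactly on some nonempty closed convex invariant set. Such a group has no parabolic elements.

\begin{theorem}\label{cc}
For each $n\ge3$, there are both nonuniform and uniform arithmetic lattices in $\SO(n,1)$ containing Zariski-dense convex cocompact surface subgroups.
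\end{theorem}

To my knowledge, the nonuniform statement has not appeared before for general $n$. In the uniform case the point is only that the example is explicit. It uses the Galois conjugation trick of \cite{D2}, which is credited there to Agol. Convex cocompactness could be deduced from \cite[Theorem~4.7]{DH}, but we check it directly.

\begin{proof}
In \eqref{gram}, replace $-1$ by $-\kappa$, where $\kappa=2\cos(\pi/m)$, and replace $-2$ by $-t$. We take
\[
(m,t)=(3,\,3)\qquad\text{or}\qquad (m,t)=(5,\,2+\sqrt5).
\]
In both cases $2+2\kappa-t=1$, and \eqref{squares} becomes
\[
\ip xx=\sum_i x_i^2+(t-\kappa)\sum_i(x_i+x_{i+1})^2-t\Bigl(\sum_i x_i\Bigr)^2 .
\]
The vector $p=\sum e_i$ satisfies $\ip p{e_i}=2-2\kappa-(n-2)t<0$ for all $i$. So $\ip pp<0$, and the signature is again $(n,1)$.

\emph{The lattices.} In the first case the form is integral. It vanishes at $(3,1,2,-1)$ if $n=3$, and at $(3,-1,1,1,0,\dots,0)$ if $n\ge4$. So (A) gives a nonuniform lattice.

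In the second case the form and the $r_i$ have entries in $\Z[\kappa]$, the ring of integers of $\mathbb Q(\sqrt5)$. The Galois conjugates of $t-\kappa$ and $-t$ are $(3-\sqrt5)/2$ and $\sqrt5-2$. Both are positive, so the conjugate form is positive definite. This is the standard condition under which the matrices of $\SO(V)$ with entries in $\Z[\kappa]$ form a uniform arithmetic lattice \cite[\S6.3]{M}. In particular, $\Gamma$ is discrete in both cases.

\emph{The surface group and its density.} Step 2 applies to the polygon with angles $\pi/m$. We use Lemma~\ref{tits} below in place of (T), and reflections of the dihedral group of order $2m$ as labels. Any two distinct labels generate that group, since $m$ is prime. In Step 3, for distant $i,j$, the element $r_ir_j$ has infinite order because its trace on $\R e_i+\R e_j$ is $t^2-2>2$. With $Y=(a-c)\wedge b$, the two identities become
\[
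r_{i+1}\cdot(a\wedge c)-a\wedge c=\kappa Y,\qquad Y-r_i\cdot Y=(2+t)\,a\wedge b-\kappa\,a\wedge c ,
\]
and density follows as before.

\emph{Convex cocompactness.} It suffices to treat $\Gamma$. Model $\Hyp^n$ on the sheet of $\ip xx=\ip pp$ through $p$, and put
\[
C=\{x: x_i\ge0\text{ for all }i\},\qquad K=\{x\in C:\ip x{e_i}\le0\text{ for all }i\}.
\]
Since $wr_ip=wp-\ip p{e_i}we_i$ for $w\in\Gamma$, Lemma~\ref{tits} and induction on word length give $\Gamma p\subset C$. So the closed convex invariant set $Z=\Hyp^n\cap\bigcap_{w\in\Gamma}wC$ contains $p$.

In any orbit in $Z$, choose a point $x$ nearest to $p$. Then $\ip{r_ix}p\le\ip xp$, which says $\ip x{e_i}\le0$, for all $i$. So every orbit in $Z$ meets $K$, and it remains to show that $K\cap\Hyp^n$ is compact. As $K$ is a closed cone, it is enough that $\ip xx<0$ for all nonzero $x\in K$.

For such $x$, every term of $\ip xx=\sum x_i\ip x{e_i}$ is nonpositive. Suppose they all vanish. The form is positive definite on each plane $\R e_i+\R e_{i+1}$, so $x$ lies in none of these planes. Hence $x_i,x_j>0$ for some distant $i,j$. Then
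\[
0=\ip x{e_i+e_j}\le(2-t)(x_i+x_j)<0,
\]
a contradiction.
\end{proof}

\appendix
\section{Faithfulness}

For completeness we recall the classical argument \cite[\S5.4]{Hu}. Let $m\ge3$ and $t\ge2$. Replace the entries $-1$ and $-2$ in \eqref{gram} by $-2\cos(\pi/m)$ and $-t$, so that Section~\ref{proof} is the case $(m,t)=(3,2)$. The product $r_ir_{i+1}$ rotates the Euclidean plane $\R e_i+\R e_{i+1}$ through $2\pi/m$ and fixes its orthogonal complement. So $W=\langle s_i\mid s_i^2,\ (s_is_{i+1})^m\rangle$ acts on $V$ by $s_i\mapsto r_i$.

Let $C$ be the cone of vectors with nonnegative coordinates, and let $\ell$ be word length in $W$. The relators have even length, so $\ell(ws_i)=\ell(w)\pm1$.

\begin{lemma}[Tits]\label{tits}
If $\ell(ws_i)>\ell(w)$, then $we_i\in C$. Consequently $W$ acts faithfully.
\end{lemma}

\begin{proof}
Induct on $\ell(w)$, the case $w=1$ being clear. Choose $j$ with $\ell(ws_j)<\ell(w)$; then $j\ne i$. Write $w=vu$, where $u$ is a word of length $k\ge1$ in $s_i,s_j$, where $\ell(w)=\ell(v)+k$, and where $k$ is maximal. By maximality, $vs_i$ and $vs_j$ are longer than $v$, so $ve_i,ve_j\in C$ by induction.

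The word $us_i$ is reduced. So it alternates, and $k+1\le m$ if $i,j$ are adjacent. Applying the letters of $u$ one at a time shows that $ue_i$ is a combination of $e_i,e_j$ with coefficients $d_k,d_{k+1}$ in some order, where
\[
d_0=0,\qquad d_1=1,\qquad d_{h+1}=-\ip{e_i}{e_j}\,d_h-d_{h-1}.
\]
For distant $i,j$ this sequence increases. For adjacent $i,j$ we have $d_h=\sin(h\pi/m)/\sin(\pi/m)$, which is nonnegative for $h\le m$. In both cases $d_k,d_{k+1}\ge0$, so $we_i=v(ue_i)\in C$.

Finally, any $g\ne1$ can be written as $ws_i$ with $\ell(ws_i)>\ell(w)$. Then $ge_i=-we_i\in-C$, so $ge_i\ne e_i$.
\end{proof}

\end{document}
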